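\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\O}{\mathcal{O}}

\title[Short proofs for girth and cogirth]{Short proofs for girth and cogirth in perturbed graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 94B05, 90C27}
\keywords{binary matroid, girth, cogirth, Pfaffian, randomized algorithm}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Geelen and Kapadia on computing
girth and cogirth in perturbed graphic matroids. The girth is read off
from one sum of Pfaffians that lists every cycle of the matroid.
\end{abstract}

\maketitle

\section{Introduction}

The {\em girth} of a matroid $M$ is the least number of elements in a
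circuit, or $\infty$ when there are no circuits, and the {\em cogirth}
of $M$ is the girth of $M^*$. We reprove the two main theorems of
Geelen and Kapadia~\cite{GK}. The first is slightly stronger than the
original, which has $r^7$ in place of $r^6$.

\begin{theorem}\label{thm:girth}
Fix an integer $t\ge 1$ and a real number $\epsilon>0$. Suppose that we
are given the incidence matrix $A\in\GF(2)^{r\times n}$ of a graph and a
matrix $P\in\GF(2)^{r\times n}$ of rank at most $t$. Then the girth of
$M(A+P)$ can be found by a randomized algorithm with error probability
at most $\epsilon$ and running time $\O(r^6\log^2 r+nr)$.
\end{theorem}

\begin{theorem}\label{thm:cogirth}
Under the same hypotheses, the cogirth of $M(A+P)$ can be found by a
randomized algorithm with error probability at most $\epsilon$ and
running time $\O(r^5n)$.
\end{theorem}

As in~\cite{GK}, the implied constants depend on $t$ and $\epsilon$. We
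work on a random-access machine that can make uniform random choices,
and we assume that $\epsilon<1$.

\subsection*{Cycles and cocycles}
Throughout, $M=M(A+P)$ and $G=(V,E)$ is the graph with incidence matrix
$A$. Parallel edges are allowed, and so are loops, which give zero
columns. We identify sets with their characteristic vectors over
$\GF(2)$. A {\em cycle} of $M$ is a set $J\subseteq E$ with $(A+P)J=0$,
and a {\em cocycle} is a member of the row space of $A+P$. The girth
and cogirth are the least sizes of a non-empty cycle and a non-empty
cocycle, respectively. A {\em cut} of $G$ is a member of the row space
of $A$. For $T\subseteq V$, a {\em $T$-join} is a set $J\subseteq E$
with $AJ=T$.

With at most $t$ pivots, and hence in $\O(nr)$ time, we can write
\[ P=BC,\qquad B\in\GF(2)^{r\times t},\quad C\in\GF(2)^{t\times n}. \]
We fix such a factorization.

\subsection*{Motivation}
Finding the girth of a binary matroid amounts to finding the distance
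of a binary linear code, which is NP-hard~\cite{Vardy}. Geelen, Gerards,
and Whittle~\cite{GGW} conjectured that it takes polynomial time in
each proper minor-closed class of binary matroids. According to the
structure theorem that they announced, the highly connected members of
such a class are, up to duality, of the form $M(A+P)$ with $t$ bounded.

\subsection*{Related work}
The only earlier proof of the girth theorem that we know is the
original one. It encodes $M$ by signed grafts and then solves
parity-constrained problems for walks, for cycles, and for joins with
two terminals. These are used to reduce general parity-constrained
joins to parity-constrained perfect matchings. The matching problem is
solved in the manner of Mulmuley, Vazirani, and Vazirani~\cite{MVV},
with a Pfaffian over a quotient ring that is computed by the
division-free algorithm of~\cite{MSV}.

For cogirth, Geelen and Kapadia reduce to connected instances of a
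labelled cut problem, to which they adapt Karger's contraction
algorithm~\cite{Karger}. N\"agele, Sudakov, and Zenklusen~\cite{NSZ}
solved the related $t$-set even-cut problem deterministically.
Recently Cong, Xu, and Zhao~\cite{CXZ} found a deterministic
$2^{\O(t^2)}n^{\O(1)}$-time algorithm for the cogirth itself. They
prove a density bound for all minors of $M$ and then compute optimal
fractional base packings of truncations. Our algorithms remain
randomized.

\subsection*{This paper}
For girth, one identity replaces the chain of reductions:
Lemma~\ref{lem:cycles} writes the sum of $\pm\prod_{e\in J}x_e$, over
all cycles $J$ of $M$, as a combination of $4^t$ Pfaffians. These can
be evaluated by ordinary elimination modulo a prime, and the girth is
the least positive degree of a term. No auxiliary optimization problem
arises. The matrices are indexed by half-edges, so they could be
large, but we show in Section~\ref{sec:girth} that $n=\O(r^{3/2})$
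unless the girth is at most four.

The ingredients are classical. The half-edge matrix comes from
Kasteleyn's terminal graph for the Ising model~\cite{Kasteleyn}; see
also~\cite{CCK}. For graphs on a fixed surface, Galluccio and
Loebl~\cite{GL} enumerated $T$-joins by sums of Pfaffians, and with
Vondr\'ak~\cite{GLV} they evaluated such sums by modular arithmetic to
find maximum cuts. There the embedding serves to control signs. We can
do without one because we use random evaluation, as
Lov\'asz~\cite{Lovasz} did for matchings, and then the signs do not
matter. The bound on $n$ adapts the usual count for graphs with no
four-cycle~\cite{KST}.

For cogirth, which we treat first, we keep Karger's analysis and the
pigeonhole idea of~\cite{GK}. The simplification is to search the
larger space spanned by the rows of $A$ and $C$, and to ask only at the
end which of the surviving vectors are cocycles. One estimate on the
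cuts of $G$ then suffices. Labelled instances, minors of $M$, and the
reductions for connectivity and feasibility are not needed.

Beyond linear algebra and sorting, we quote only two textbook
properties of Pfaffians, the Schwartz--Zippel Lemma, and Bertrand's
postulate.

\section{Small cuts and cogirth}\label{sec:cogirth}

If $A+P=0$, then the cogirth is $\infty$. So suppose in this section
that $M$ has finite cogirth $k$.

\begin{lemma}\label{lem:cuts}
At most $2^t$ cuts of $G$ have size less than $k/2$.
\end{lemma}

\begin{proof}
The row space of $P$ has at most $2^t$ members. So among any $2^t+1$
distinct cuts there are two, $yA$ and $y'A$, with $yP=y'P$. Their sum
is the non-empty cocycle $(y+y')(A+P)$, so one of them has size at
least $k/2$.
\end{proof}

\subsection*{The algorithm}
Let $c=2^{t+1}$.

\medskip
{\it
\noindent
{\bf Random Pivot Algorithm}\\[1mm]
{\sc Step 1.} Set $A'=A$ and $C'=C$.\\
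{\sc Step 2.} While $A'$ has more than $c+4$ non-zero rows, pivot as
follows. Pick a non-zero column $e$ of $A'$ uniformly at random, let
$a$ be a copy of a row of $A'$ with $a_e=1$, and replace each row $w$
of $A'$ and of $C'$ by $w+w_ea$.\\
{\sc Step 3.} List the vectors spanned by the rows of $A'$ and $C'$.
Return the least size of a non-empty cocycle of $M$ in the list, or
$\infty$ if there is none.
}
\medskip

In $A'$, a pivot replaces the rows of the two ends of $e$ by their sum
and a zero row; that is, it merges two vertices. So at all times each
row of $A'$ is a cut of $G$, and each non-zero column of $A'$ has
exactly two ones. Each pivot decreases both the number of non-zero rows
and the number of non-zero columns of $A'$.

\begin{lemma}\label{lem:pivot}
The Random Pivot Algorithm never returns less than $k$, and it returns
$k$ with probability at least $r^{-4}$.
\end{lemma}

\begin{proof}
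The first assertion is clear from Step~3. Fix a cocycle $D$ of size
$k$. As $P=BC$, the rows of $A$ and $C$ span $D$. The map
$w\mapsto w+w_ea$ is linear, and it fixes $D$ when $e\notin D$. So if
no element of $D$ is ever picked, then $D$ is listed in Step~3.

Consider a pivot at which $A'$ has $s$ non-zero rows and $m$ non-zero
columns. No column has three ones, so no non-zero vector occurs as a
row more than twice. By Lemma~\ref{lem:cuts}, at most $c$ of the
non-zero rows have size less than $k/2$. Counting the ones in $A'$
gives $2m\ge (s-c)k/2$. Hence, whatever the earlier choices were, this
pivot picks an element of $D$ with probability at most
$k/m\le 4/(s-c)$. The successive values of $s-c$ are strictly
decreasing and lie in $\{5,\ldots,r\}$. So either there are no pivots,
or $r\ge 5$ and $D$ is avoided with probability at least
\[ \prod_{j=5}^{r}\Bigl(1-\frac4j\Bigr)=\binom r4^{-1}\ge r^{-4}.\qedhere \]
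\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cogirth}]
Compute an echelon form of $A+P$, in $\O(r^2n)$ time. Then run the
algorithm $\lceil r^4\ln(1/\epsilon)\rceil$ times independently and
return the least answer. By Lemma~\ref{lem:pivot}, the error
probability is at most $\epsilon$.

We check that one run takes $\O(rn)$ time. There are at most
$\min(r,n)$ pivots. Each changes at most $t+2$ rows, and so takes
$\O(r+n)$ time if we maintain the number of ones in each row and column
of $A'$. Step~3 lists at most $2^{c+4+t}$ vectors, and each is tested
against the echelon form in $\O(rn)$ time.
\end{proof}

\section{Joins, cycles, and Pfaffians}\label{sec:pfaffians}

Let $K$ be a skew-symmetric matrix with zero diagonal, indexed by
$\{1,\ldots,h\}$. Its Pfaffian $\Pf(K)$ is an integer polynomial in the
entries above the diagonal; it is $1$ when $h=0$ and $0$ when $h$ is
odd. We write $K-X$ for the result of deleting the rows and columns in
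$X$. The following facts are standard; see~\cite[Chapter~7]{Godsil}.
\begin{itemize}
\item[(P1)] For each $i$, we have
$\Pf(K)=\sum_{j\ne i}\pm K_{ij}\Pf(K-\{i,j\})$. The signs depend only
on $i$ and $j$, and for $i=1$ the sign is $(-1)^j$.
\item[(P2)] Adding a multiple of one row to another, and then doing the
same to the corresponding columns, preserves $\Pf(K)$.
\end{itemize}
Over a field, we can use (P2) to clear all but at most one entry of the
first row, apply (P1), and recurse. This computes $\Pf(K)$ in $\O(h^3)$
field operations.

\subsection*{Joins}
Let $x=(x_e : e\in E)$ be indeterminates, and write
$x^J=\prod_{e\in J}x_e$. Regard each edge as a pair of {\em half-edges},
one at each end; a loop has both at the same vertex.

Let $T\subseteq V$. For $v\in V$, let $H_v$ consist of the half-edges
at $v$, together with one dummy element if needed, so that $|H_v|$ is
odd exactly when $v\in T$. Number the elements of these disjoint sets
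so that each $H_v$ is an interval. Let $K_T(x)$ be the skew-symmetric
matrix whose $(i,j)$ entry, for $i<j$, is the sum of
\begin{itemize}
\item $1$, if $i$ and $j$ lie in the same set $H_v$, and
\item $x_e$, if $i$ and $j$ are the two halves of an edge $e$.
\end{itemize}
The entry is zero if neither case applies. The order of $K_T(x)$ is at
most $2n+r$.

\begin{lemma}\label{lem:joins}
$\Pf(K_T(x))=\sum_J\pm x^J$, where $J$ ranges over the $T$-joins of $G$.
\end{lemma}

\begin{proof}
If $e$ has halves $i$ and $j$, then, by (P1), the Pfaffian has degree
at most one in $x_e$, and $x_e$ has coefficient
$\pm\Pf(K_T(x)-\{i,j\})$. Distinct edges have disjoint pairs of halves,
so we may repeat this for each edge of a set $J\subseteq E$. Thus the
coefficient of the monomial $x^J$ is $\pm\Pf(L)$, where $L$ is $K_T(0)$
with the half-edges of $J$ deleted.

The matrix $L$ is block-diagonal, and each block has all ones above its
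diagonal. The block of $v$ has order $|H_v|-\deg_J(v)$, so the blocks
all have even order exactly when $J$ is a $T$-join. It remains to show
that a matrix of this form has Pfaffian $1$ if all its blocks have even
order, and $0$ otherwise.

Let the first non-empty block have order $m$, and expand along the
first row. We get $m-1$ terms with signs $+,-,+,\ldots$, and each is
the Pfaffian of the same matrix, in which that block has shrunk to
order $m-2$. If $m$ is odd, the sum is zero. If $m$ is even, one
positive term is left, and we finish by induction.
\end{proof}

\subsection*{Cycles}
For $\beta\in\GF(2)^t$, let $x^{(\beta)}$ be obtained from $x$ by
multiplying each $x_e$ by $(-1)^{\beta\cdot C_e}$, where $C_e$ is
column $e$ of $C$. Define
\begin{equation}\label{eq:F}
F(x)=2^{-t}\sum_{\alpha,\beta\in\GF(2)^t}(-1)^{\alpha\cdot\beta}
\Pf\bigl(K_{B\alpha}(x^{(\beta)})\bigr).
\end{equation}

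\begin{lemma}\label{lem:cycles}
$F(x)=\sum_J\pm x^J$, where $J$ ranges over the cycles of $M$.
\end{lemma}

\begin{proof}
Fix $\alpha$. By Lemma~\ref{lem:joins}, $\Pf(K_{B\alpha}(x))$ has one
term $\pm x^J$ for each $J$ with $AJ=B\alpha$. Substituting
$x^{(\beta)}$ multiplies this term by $(-1)^{\beta\cdot CJ}$. So
in~\eqref{eq:F} it is multiplied by
\[ 2^{-t}\sum_{\beta}(-1)^{\beta\cdot(\alpha+CJ)}, \]
which is $1$ if $\alpha=CJ$ and $0$ otherwise. Now sum over $\alpha$.
The coefficient of $x^J$ is $\pm1$ if $AJ=BCJ$, that is, if $(A+P)J=0$,
and it is zero otherwise.
\end{proof}

\subsection*{Evaluations}
We use the following form of the Schwartz--Zippel
Lemma~\cite{Schwartz,Zippel}: a non-zero polynomial of total degree $d$
over $\GF(q)$ vanishes at a uniformly random point with probability at
most $d/q$.

Let $N=\lceil (n+1)/\epsilon\rceil$. By Bertrand's postulate there is a
prime $q$ with $N<q\le 2N$, and we find one by trial division. Since
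$N\ge2$, the prime $q$ is odd, so~\eqref{eq:F} makes sense over
$\GF(q)$.

\medskip
{\it
\noindent
{\bf Interpolation Algorithm}\\[1mm]
{\sc Step 1.} Pick $\tilde x\in\GF(q)^E$ uniformly at random.\\
{\sc Step 2.} Use~\eqref{eq:F} to evaluate $f(z)=F(z\tilde x)$ at
$z=0,1,\ldots,n$, and interpolate to find the coefficients of $f$.\\
{\sc Step 3.} Return the least $d\ge1$ for which $z^d$ has a non-zero
coefficient, or $\infty$ if there is none.
}
\medskip

\begin{lemma}\label{lem:evaluate}
The Interpolation Algorithm takes $\O((n+r)^4\log^2(n+r))$ time, and it
returns the girth of $M$ with probability at least $1-\epsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycles}, $f$ has degree at most $n<q$, so Step~2
determines it. The coefficient of $z^d$ is $F_d(\tilde x)$, where $F_d$
is the sum of the terms $\pm x^J$ over the cycles of size $d$. Let $g$
be the girth. Then $F_d=0$ for $0<d<g$. If $g$ is finite, then $F_g$ is
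a non-zero polynomial over $\GF(q)$, and $F_g(\tilde x)=0$ with
probability at most $n/q<\epsilon$.

We compute $4^t(n+1)$ Pfaffians of order at most $2n+r$ and solve one
linear system of order $n+1$. This takes $\O((n+r)^4)$ field
operations, each costing $\O(\log^2q)$ time, and $q=\O(n+1)$.
\end{proof}

\section{Computing girth}\label{sec:girth}

We already have a polynomial-time algorithm. To get the stated running
time we need only bound $n$.

\begin{lemma}\label{lem:sparse}
If the girth of $M$ exceeds two, then $n\le 2^tr^2$. If it exceeds
four, then $n^2\le 3\cdot 2^tr^3$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vectors $u+B\alpha$, where $u\in\GF(2)^r$ has
zero or two ones and $\alpha\in\GF(2)^t$. Then $|S|\le 2^tr^2$. The
columns of $A+P$ lie in $S$, and they are distinct if the girth exceeds
two. In that case $n\le |S|$.

Suppose that the girth exceeds four, so that distinct pairs of columns
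have distinct sums. Assign each edge to one of its ends, and let $d_v$
edges be assigned to $v$. If two edges have a common end, then the sum
of their columns lies in $S$. Hence $\sum_v\binom{d_v}{2}\le|S|$ and,
by the Cauchy--Schwarz inequality,
\[ \frac{n^2}{r}\le\sum_v d_v^2=n+2\sum_v\binom{d_v}{2}\le 3|S|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
If distinct sets $X,Y\subseteq E$ have the same column sum in $A+P$,
then $X\Delta Y$ is a non-empty cycle. Conversely, a non-empty cycle of
size at most $2h$ splits into two such sets, each of size at most $h$.
So, for fixed $h$, we can list the sets of size at most $h$ and
radix-sort them by column sum, in $\O(n^hr)$ time. If two sums agree,
then the girth is the least value of $|X|+|Y|$ over distinct listed
sets with equal sums. Otherwise the girth exceeds $2h$.

Do this with $h=1$, in $\O(nr)$ time. If the girth is not found, then
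$n=\O(r^2)$ by Lemma~\ref{lem:sparse}, and we do it with $h=2$, in
$\O(r^5)$ time. If the girth is still not found, then $n=\O(r^{3/2})$
by Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:evaluate}, the
Interpolation Algorithm now finds the girth in $\O(r^6\log^2r)$ time,
with error probability at most $\epsilon$.
\end{proof}

\end{document}
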